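\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Multiple expansions of real numbers with typical digit sets}
\author{Claude}
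\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expansions in a real base $q>m$ with $m$ real digits. Put $s=\log m/\log q$, let $k\ge2$, and assume $m\ge C^k$, where $C$ is an absolute constant. We prove that
\[
q_k=(m^k-m+1)^{1/(k-1)}
\]
is the critical base for $k$ expansions. If $q\ge q_k$, then for almost every digit set no number has $k$ or more expansions. If $q<q_k$, then overlapping digit sets have positive measure, and almost every one of them admits numbers with exactly $k$ expansions. We compute the Hausdorff dimension of the set of these numbers. It equals $ks-(k-1)$ except in a short interval of bases below $q_k$, where it is smaller, and it stays bounded away from zero as $q\uparrow q_k$. For $q\ge C^2m$ this determines all multiplicities, and their dimensions, for almost every digit set.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Horv\'ath and Jo\'o \cite{EHJ,EJ} discovered that in suitable non-integer bases a number can have any prescribed finite number $k$ of expansions. Two questions have guided the subject since then: for which parameters do such numbers exist, and how large is the set that they form? For the digits $\{0,1\}$, Sidorov \cite{Sid} and Baker and Bender \cite{BB} found intervals of bases in which they exist. Baker and Zou \cite{BZ} gave, for almost every base, an upper bound for their dimension which does not depend on $k$.

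Complete answers are known for special systems with exact overlaps. Dajani, Jiang, Kong and Li \cite{DJKL} treated the digits $\{0,1,q\}$. There all finite multiplicities appear at the same critical base, and the sets of numbers with exactly $k$ expansions all have the same Hausdorff dimension. Their proofs rest on the substitution $10\sim0q$; see \cite{DJKLX} for a wider class of this kind.

In this paper we answer the two questions for typical digit sets, where no substitution is available. Fix an integer $m\ge2$ and a real number $q>m$. Given digits $t=(t_1,\dots,t_m)\in\R^m$, a sequence $a\in\{1,\dots,m\}^{\mathbb N}$ is an \emph{expansion} of $x$ if
\[
x=\pi_t(a):=\sum_{n=1}^\infty\frac{t_{a_n}}{q^n}.
\]
The numbers with an expansion form a self-similar set $E_t$, of similarity dimension $s=\log m/\log q<1$. For $k=1,2,\dots,\aleph_0$ or $2^{\aleph_0}$ put
\[
\U_t^{(k)}:=\{x: x\text{ has exactly }k\text{ expansions}\},\qquad
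\B_k:=\{t\in\R^m:\U_t^{(k)}\ne\emptyset\}.
\]
Let $\OO$ be the closed set of those $t$ for which some number has more than one expansion, that is, for which the strong separation condition fails. Thus $\B_k\subseteq\OO$ for $k\ge2$.

It is known that $\OO$ is Lebesgue null when $s$ is small enough \cite{BKW}. The closest results to ours are due to Simon and Xiao \cite[Theorems 1.7 and 1.8]{SX}, who work with general transversal families. In our setting they show that for almost every $t$ the numbers with more than one expansion have dimension at most $\max\{0,2s-1\}$. They also show that $\B_{\aleph_0}\cup\B_{2^{\aleph_0}}$ is dense in $\OO$ and has dimension at least $m-1+s$.

Our first result determines $\B_k$ up to a null set. Write
\[
M_k:=m^k-m+1,\qquad q_k:=M_k^{1/(k-1)}\qquad(k\ge2).
\]
Throughout the paper $C$ is a sufficiently large absolute constant.

\begin{main}\label{th:1}
Let $k\ge2$, $m\ge C^k$ and $q>m$.
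\begin{enumerate}[{\rm(i)}]
\item If $q<q_k$, then $\OO$ has positive Lebesgue measure and almost every $t\in\OO$ belongs to $\B_k$.
\item If $q\ge q_k$, then for almost every $t$ no number has $k$ or more expansions.
\end{enumerate}
\end{main}

So below $q_k$ a single overlap almost surely forces the existence of numbers with exactly $k$ expansions. To describe their dimension, put
\[
H_k(p):=-p\log p-(1-p)\log\frac{1-p}{M_k-1},\qquad q_k':=m^{(k-m^{1-k})/(k-1)}.
\]
On $[1/M_k,m^{1-k}]$ the function $H_k$ decreases from $(k-1)\log q_k$ to $(k-1)\log q_k'$. For $q_k'<q<q_k$ let $p_k$ be the point of this interval with $H_k(p_k)=(k-1)\log q$. Note that
\begin{equation}\label{eq:order}
q_{k+1}<m^{1+1/k}\le q_k'<q_k.
\end{equation}

\begin{main}\label{th:2}
Let $k\ge2$, $m\ge C^k$ and $m<q<q_k$. Then for almost every $t\in\OO$,
\[
\dim_H\U_t^{(k)}=\Delta_k:=
\begin{cases}
ks-(k-1)&\text{if } q\le q_k',\\
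p_k\,s&\text{if } q_k'<q<q_k.
\end{cases}
\]
\end{main}

The first value is the one expected for an intersection of $k$ independent sets of dimension $s$. It has the same form as the classical formula for multiple points of stable processes \cite{Tay}. The second value is smaller, but it tends to a positive limit as $q\uparrow q_k$. The mechanism behind it is the one by which almost every intersection of the middle-third Cantor set with a translate by at most $1$ has dimension $\frac13\log2/\log3$; see Hawkes \cite{Haw} and Kenyon and Peres \cite{KP}.

Our last result treats infinite multiplicities, and then all multiplicities together.

\begin{main}\label{th:3}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $q\ge10^7m$. The set of $t$ for which some number has more than $m$ expansions has Hausdorff dimension at most
\[
m-1+s+\frac{16}{\log q}<m.
\]
In particular $\B_{\aleph_0}$ and $\B_{2^{\aleph_0}}$ are null sets.
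\item Let $q\ge C^2m$. If $q\ge q_2$, then $\OO$ is null. Otherwise, for almost every $t\in\OO$, the multiplicities that occur are exactly $1$ and the integers $k\ge2$ with $q<q_k$. Moreover $\dim_H\U_t^{(1)}=s$, and $\dim_H\U_t^{(k)}=\Delta_k$ for these $k$.
\end{enumerate}
\end{main}

\begin{remark}
By the lower bound of Simon and Xiao, Theorem \ref{th:3} (i) is sharp up to the term $16/\log q$. Part (ii) applies to every prescribed $s\in(0,1)$ once $m$ is large. We have not tried to optimize $C$, and our method does not reach small alphabets.
\end{remark}

The proofs lift expansions to points of $\R^m$, so that the expansions of one number lie in a hyperplane orthogonal to $t$. The transversality method \cite{Fal,PS} gives $k-1$ independent conditions on $t$ only if the $k$ lifted points are affinely independent. The first new step is to control dependent configurations. The second is a random construction of $k$-tuples which satisfies a second moment estimate for all $q<q_k$, and whose $k-1$ branchings are asymptotically independent.

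Section \ref{sec:dep} deals with dependent expansions. The upper and lower bounds in Theorems \ref{th:1} and \ref{th:2} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{th:3} is deduced in Section \ref{sec:th3}. Section \ref{sec:ex} contains examples and questions.

\section{Dependent expansions}\label{sec:dep}

In this section and the next we only assume $q>m\ge2$ and $q\ge10^7$. Put $\la=1/q$. The constants implied by $\lesssim$ may depend on $m,q,k$ and on other fixed data, but never on the length of the words under consideration. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure.

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. For a finite or infinite word $a$ over the \emph{letters} $1,\dots,m$ put
\[
v(a):=\sum_n\la^{n-1}e_{a_n},\qquad\text{so that}\quad\pi_t(a)=\la\langle v(a),t\rangle.
\]
Let $\ba=(a^1,\dots,a^k)$ be a tuple of words of equal length, and let $r=k-1$. We denote by $D(\ba)$ the $r\times m$ matrix with rows
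\[
D_i(\ba):=v(a^{i+1})-v(a^1),\qquad1\le i\le r.
\]
If $\bu$ has length $n$, then $D(\bu\ba)=D(\bu)+\la^nD(\ba)$. The sequences in $\ba$ expand the same number if and only if $D(\ba)t=0$.

We call $(a^1_n,\dots,a^k_n)$ the $n$th \emph{column} of $\ba$. On single columns $D$ takes $M_k$ values: it vanishes on the $m$ constant columns and is injective on the others. Since $q$ is large, $D(\ba)$ determines the value of $D$ on every column of $\ba$.

A tuple of sequences is \emph{independent} if $D(\ba)$ has rank $r$, that is, if the points $v(a^i)$ are affinely independent. A \emph{circuit} is a minimal dependent tuple of distinct sequences. It has size at least $3$, because $v$ is injective.

Two elementary facts will be used repeatedly. First, let $B$ be a ball and let $X$ be an $r\times m$ matrix whose $r$ singular values are at least $\eta>0$. Then for $\delta<1$ the set $\{t\in B:|Xt|\le\delta\}$ is covered by $\lesssim\delta^{r-m}$ balls of radius $\delta$, and so
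\begin{equation}\label{eq:slab}
|\{t\in B:|Xt|\le\delta\}|\lesssim\delta^r.
\end{equation}
Second, for a subspace $S\subseteq\R^m$ and $A\ge1$, let $\LL(S,A)$ be the set of letters $i$ for which some $z\ne0$ satisfies $\dist(z,S)\le|z_i|/2$ and $|z|\le A|z_i|$. If $P_S$ is the orthogonal projection to $S$, such a letter has $|P_Se_i|\ge1/(3A)$. Since $\sum_i|P_Se_i|^2=\dim S$, we get
\begin{equation}\label{eq:letters}
\#\LL(S,A)\le9A^2\dim S.
\end{equation}

The next lemma says that a linear relation between three words leaves essentially only one of them free.

\begin{lemma}\label{lem:three}
Let $S$ be a subspace of dimension $g\ge1$, let $y\in\R^m$, and let $\eta\le|w_1|,|w_2|,|w_3|\le1/\eta$. The number of triples of words of length $n$ with
\[
\dist\big(w_1v(a^1)+w_2v(a^2)+w_3v(a^3)-y,\,S\big)\le K\la^n
\]
is $\lesssim((200g)^3m)^n$. The implied constant depends only on $m,q,\eta,K$.
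\end{lemma}

\begin{proof}
Give position $\nu$ of the $i$th word the weight $|w_i|\la^{\nu-1}$. The three numbers $\log_q|w_i|$ leave a gap of length at least $1/3$ modulo $1$. Cutting at this gap splits the positions into consecutive bands. Each band contains at most one position of each word, and its weights exceed all weights in later bands by a factor of at least $q^{1/3}$. All but boundedly many positions lie in bands which have three positions and least weight at least $8K\la^n$. So it suffices to show that such a band can be filled in at most $(200g)^3m$ ways, once the earlier bands are filled.

Let $i_1,i_2,i_3$ be its letters and $\omega_1,\omega_2,\omega_3$ their signed weights, ordered so that $|\omega_1|\ge|\omega_2|\ge|\omega_3|$. The later bands have total weight at most $|\omega_3|/8$. Hence, for some $y'$ determined by the earlier bands,
\[
\dist(\omega_1e_{i_1}+\omega_2e_{i_2}+\omega_3e_{i_3}-y',S)\le|\omega_3|/4.
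\]
Given $i_1,\dots,i_{j-1}$, fix one solution $(i_1',i_2',i_3')$ that begins with these letters. For any other such solution, $z=\sum_{l\ge j}\omega_l(e_{i_l}-e_{i_l'})$ satisfies $\dist(z,S)\le|\omega_j|/2$ and $|z|\le3\sqrt2|\omega_j|$. Suppose $i_j$ occurs only once among $i_1,i_2,i_3$. Then either $i_j\in\{i_1',i_2',i_3'\}$, or $|z_{i_j}|=|\omega_j|$ and so $i_j\in\LL(S,3\sqrt2)$. By \eqref{eq:letters} this leaves at most $\Lambda=200g$ choices for $i_j$. Sorting the solutions according to which letters coincide, we find at most $\Lambda^3+3\Lambda m+m\le\Lambda^3m$ of them.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $\ell\ge3$, and let $Z_t^{(\ell)}$ be the set of numbers whose expansions include a circuit of size $\ell$.
\begin{enumerate}[{\rm(i)}]
\item If $q\ge10^7m$, then $\dim_H\{t:Z_t^{(\ell)}\ne\emptyset\}\le m-1+s+16/\log q<m$.
\item For almost every $t$ we have $\dim_HZ_t^{(\ell)}\le3\log(200\ell)/\log q$.
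\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\ell-2$. A circuit $\ba$ has a unique relation
\[
\sum_jw_j(\ba)v(a^j)=0,\qquad\sum_jw_j(\ba)=0,\qquad w_\ell(\ba)=1,
\]
and all its coefficients are non-zero. Fix $\eta>0$. Let $\mathcal Z$ be the set of circuits for which $\eta\le|w_j|\le1/\eta$ for all $j$, and the first $g$ rows of $D(\ba)$ have all singular values at least $\eta$. Countably many such sets contain all circuits, so we may restrict attention to $\mathcal Z$, and to $t$ in a ball $B$. Let $c_n$ be the number of prefixes of length $n$ of elements of $\mathcal Z$.

Suppose $\ba,\bb\in\mathcal Z$ have the same first $n$ columns. Then $|w(\ba)-w(\bb)|\lesssim\la^n$, by the bound on the singular values. Moreover
\[
\sum_jw_j(\bb)v(a^j)=\sum_j\big(w_j(\bb)-w_j(\ba)\big)v(a^j).
\]
Replacing $a^j$ by $b^j$ on the right changes this vector by $\lesssim\la^{2n}$, and produces an element of the row space $S$ of $D(\bb)$. This space has dimension $g$.

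Now fix $\bb$, and fix the letters in positions $n+1,\dots,2n$ of all but three of the sequences $a^j$. After rescaling by $q^n$, Lemma \ref{lem:three} applies to the remaining three. Therefore
\[
c_{2n}\lesssim\Gamma^nc_n,\qquad\text{where}\quad\Gamma=(200g)^3m^g.
\]
Thus $c_n\le e^{o(n)}\Gamma^n$ when $n$ runs through the powers of $2$.

If $D(\ba)t=0$ and $t\in B$, then the prefix $\bu$ of length $n$ satisfies $|D(\bu)t|\lesssim\la^n$. For each $\bu$ these $t$ are covered by $\lesssim q^{(m-g)n}$ balls of radius $\la^n$. As $\Gamma\le(e^{16}m)^g$ and $e^{16}<10^7$, this proves (i).

By \eqref{eq:slab}, the number of prefixes with $|D(\bu)t|\lesssim\la^n$ has integral over $B$ at most $e^{o(n)}(200g)^{3n}$. By Markov's inequality and the Borel--Cantelli lemma, a bound of the same form holds for almost every $t$. Each prefix confines the expanded number to an interval of length $\lesssim\la^n$, and (ii) follows.
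\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}: upper bounds}\label{sec:upper}

Let $\V_t^{(k)}$ be the set of numbers that have an independent $k$-tuple of expansions. The concave function $H_k(p)+p\log m$ attains its maximum $k\log m$ at $p=m^{1-k}$, while $H_k$ attains its maximum $\log M_k$ at $p=1/M_k$. Hence for $q<q_k$,
\begin{equation}\label{eq:var}
\Delta_k=\max\left\{\frac{H_k(p)+p\log m}{\log q}-r:\ H_k(p)\ge r\log q\right\},\qquad0<\Delta_k\le ks-r.
\end{equation}

\begin{lemma}\label{lem:upper}
For almost every $t$ we have $\V_t^{(k)}=\emptyset$ if $q>q_k$, and $\dim_H\V_t^{(k)}\le\Delta_k$ if $q<q_k$.
\end{lemma}

\begin{proof}
We may restrict to $t$ in a ball, and to tuples for which the singular values of $D(\ba)$ are at least a fixed $\eta>0$. Consider the matrices $X=D(\bu)$, where $\bu$ is a prefix of length $n$ of such a tuple and has exactly $h$ constant columns. There are at most
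\[
\binom nh(M_k-1)^{n-h}\le e^{nH_k(h/n)}
\]
of them, and each comes from at most $m^h$ prefixes.

Apply \eqref{eq:slab}, Markov's inequality and the Borel--Cantelli lemma. For almost every $t$, all large $n$ and all $h\le n$, at most $n^3e^{nH_k(h/n)}q^{-rn}$ of these matrices satisfy $|Xt|\lesssim\la^n$. In particular there are none unless $H_k(h/n)\ge r\log q-3(\log n)/n$. If $q>q_k$, this inequality fails for all large $n$. If $q<q_k$, then \eqref{eq:var} shows that at most $q^{(\Delta_k+o(1))n}$ prefixes remain.
\end{proof}

At the critical base we use the idea that almost coincident cylinders force zero measure \cite{BG}. It was combined with transversality in \cite{PSS}, and applied to radial projections in \cite{SS}.

\begin{lemma}\label{lem:critical}
If $q=q_k$, then $\V_t^{(k)}=\emptyset$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $A_t\subset\R^r$ be the compact set of all $D(\ba)t$, where $\ba$ is any $k$-tuple of sequences. We first show that $|A_t|=0$ for almost every $t\in\OO$.

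For $\gamma>0$ consider the open set of $t$ such that $|\langle v(u')-v(u),t\rangle|<\gamma\la^n$ for some $n$ and some distinct words $u,u'$ of length $n$. This set has positive upper density at every $t\in\OO$. To see this, truncate two expansions of one number which have different first letters. By the density theorem, almost every $t\in\OO$ belongs to this set for all $\gamma>0$.

Now $A_t$ is the union of the $M_k^n=\la^{-rn}$ sets $Xt+\la^nA_t$, where $X$ runs through the values of $D$ on tuples of length $n$. So these sets overlap only in null sets. Comparing the tuples $(u,u',u,\dots,u)$ and $(u,\dots,u)$, we get $|A_t\cap(A_t+y)|=0$ for arbitrarily small $y$. Hence $|A_t|=0$.

Fix a ball $B$ and $\eta>0$. Let $Z\subseteq\OO$ be the set of $t\in B$ with $D(\ba)t=0$ for some $\ba$ such that $D(\ba)$ has singular values at least $\eta$. Given $\ep,\gamma>0$, let $G_\gamma$ be the set of $t$ for which the $\gamma$-neighbourhood of $A_t$ has measure at most $\ep$. For large $n$, the set $Z$ is covered by at most $\la^{-rn}$ sets
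\[
Z_X=\{t\in B:-Xt\in\la^nA_t\},
\]
where $X$ has singular values at least $\eta/2$.

Slice $Z_X$ by the $r$-planes parallel to the row space of $X$. Each slice has diameter $\lesssim\la^n$. If it contains a point $t'\in G_\gamma$ and $n$ is large, then $A_t$ lies in the $\gamma$-neighbourhood of $A_{t'}$ for all $t$ in the slice. Such a slice therefore has $r$-dimensional measure $\lesssim\ep\la^{rn}$. It follows that $|Z\cap G_\gamma|\lesssim\ep$, with a constant independent of $\ep$ and $\gamma$. Letting $\gamma\to0$ and then $\ep\to0$ gives $|Z|=0$.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}: lower bounds}\label{sec:lower}

In this section $m\ge C^k$, and $m<q<q_k$ unless stated otherwise. Only finitely many fixed polynomials in $k$ occur below. We take $C$ so large that all of them are smaller than $m^{1/20}$.

Let $\NN$ be the compact set of all vectors $v(a')-v(a)$, where $a,a'$ are sequences with $a_1\ne a_1'$. Then $t\in\OO$ if and only if $\NN$ meets $t^\perp$.

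Let $\mathcal D$ be the set of vectors in $\mathbb Z^m$ of $\ell^1$-norm at most $4$. For $d\in\mathcal D^n$ put $v(d)=\sum_\nu\la^{\nu-1}d_\nu$. Call $d$ \emph{sparse} if $d_1\ne0$ and at most $n/10$ of its entries are non-zero. There are at most $2^n(2m+1)^{4n/10}\le m^{n/2}$ sparse words of length $n$. A subspace $S$ is \emph{tame} if, for all large $n$, no sparse $d\in\mathcal D^n$ has $\dist(v(d),S)\le\la^{n-2}$. Subspaces of tame spaces are tame.

\begin{lemma}\label{lem:tame}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $\dim S\le k$ and $K$ is fixed, the number of $d\in\mathcal D^n$ with $\dist(v(d),S)\le K\la^n$ is $\lesssim m^{n/20}$, uniformly in $S$.
\item The space $t^\perp$ is tame for almost every $t$.
\item Some $z\in\NN$ spans a tame line.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose two such words $d,d'$ agree before position $\nu$, and $n-\nu$ exceeds a suitable constant. Then $z=d_\nu-d_\nu'$ has $\dist(z,S)\le1/2$. It is an integer vector of $\ell^1$-norm at most $8$, so it is supported in $\LL(S,8)$. By \eqref{eq:letters} there are at most $(1152k+1)^8\le m^{1/20}$ choices at position $\nu$.

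(ii) For a sparse word of length $n$, the offending $t$ in a given ball have measure $\lesssim\la^n$. Since $\sum m^{n/2}\la^n<\infty$, the Borel--Cantelli lemma applies.

(iii) Take $z=v(2a)-v(1^\infty)$, where the letters of $a$ are independent and uniform. If $d$ is sparse and $\dist(v(d),\R z)\le\la^{n-2}$, then $\dist(z,\R v(d))\lesssim\la^n$. By (i) this has probability $\lesssim m^{n/20-n}$. The sum over all sparse words converges.
\end{proof}

Next we construct the blocks from which our tuples will be built.

\begin{lemma}\label{lem:blocks}
Let $S_0$ be a tame subspace of dimension $r$, and let $0<\alpha<\Delta_k$. There are $\ep>0$, $N\ge3$ and a probability measure $Q$ on $k$-tuples of words of length $N$ with the following properties. The elements of its support are called \emph{blocks}.
\begin{enumerate}[{\rm(a)}]
\item Each block has mass at most $q^{-(r+\alpha+\ep)N}$, and at most $N/10$ constant columns.
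\item If $\bu,\bu'$ are blocks and $D_i(\bu)\ne D_i(\bu')$, then $\dist(D_i(\bu)-D_i(\bu'),S_0)>\la^{N-2}$.
\item $Q\{\bu:D(\bu)=X\}\le q^{-(1+\ep)rN}$ for every matrix $X$.
\item Let $W\subset\R^r$ and $S\subset\R^m$ be subspaces with $1\le j=\dim W<r$ and $\dim S\le2r$. For every block $\bu^\circ$,
\[
Q\big\{\bu:\dist\big(w^T(D(\bu)-D(\bu^\circ)),S\big)\le\la^{N-1}|w|\text{ for all }w\in W\big\}\le q^{-(1+\ep)jN}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:var} we can choose $p\in[1/M_k,m^{1-k}]$ with
\[
H_k(p)>r\log q\quad\text{and}\quad H_k(p)+p\log m>(r+\alpha)\log q.
\]
Give each constant column probability $p/m$, and each other column probability $(1-p)/(M_k-1)$. All these probabilities are at most $2m^{-k}$. Take $\ep$ small, then $N_0$ large, and put $N=N_0+\lceil\ep N_0\rceil$. Let $P$ be the law of $N_0$ independent columns followed by $N-N_0$ copies of $(1,\dots,1)$.

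Call $\bu$ \emph{good} if the following hold.
\begin{enumerate}[(1)]
\item In its first $N_0$ columns each letter occurs at most $2kN_0/m$ times, and at most $2k^2N_0/m$ of these columns contain a repeated letter.
\item $P(\bu)\le e^{-(H_k(p)+p\log m-\ep)N_0}$ and $P\{D=D(\bu)\}\le e^{-(H_k(p)-\ep)N_0}$.
\item The conclusion of (b) holds for every $i$ and every $\bu'$ in the support of $P$.
\end{enumerate}
Conditions (1) and (2) have probability tending to $1$ as $N_0\to\infty$, by the law of large numbers.

Suppose (3) fails. Then $D_i(\bu')-D_i(\bu)=\la^{N-n}v(d)$ for some $d\in\mathcal D^n$ with $d_1\ne0$, $n>\ep N_0$ and $\dist(v(d),S_0)\le\la^{n-2}$. Here $d$ is the column by column difference. As $S_0$ is tame, more than $n/10$ entries of $d$ are non-zero. At the position of such an entry $d_\nu$, let $a$ and $b$ be the letters of $u^1$ and $u^{i+1}$. Then $e_b-e_a+d_\nu$ has at most two non-zero coordinates. So either $a=b$, or one of $a,b$ lies in the support of $d_\nu$. For fixed $d$ this has probability at most $18/m$, independently at each position. By Lemma \ref{lem:tame} (i), condition (3) fails with probability
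\[
\lesssim\sum_{n>\ep N_0}m^{n/20}(18/m)^{n/10}\longrightarrow0.
\]

Let $Q$ be $P$ conditioned on the good tuples. Then $Q\le2P$, and (a)--(c) hold if $\ep$ is small and $N_0$ is large.

It remains to prove (d). Identify $w\in\R^r$ with the vector $(-\sum_iw_i,w)\in\R^k$, whose entries sum to zero. In these coordinates $w^TD(\bu)=\sum_{i=1}^kw_iv(u^i)$. Choose a $j\times j$ minor of largest modulus in a basis matrix of $W$, and renumber the $k$ coordinates accordingly. By Cramer's rule, $W$ has a basis $w^{(1)},\dots,w^{(j)}$ whose entries have modulus at most $1$ and whose first $j$ coordinates form the identity matrix. The entries of $w^{(1)}$ sum to zero, so we may assume that $c:=w^{(1)}_{j+1}\le-1/k$.

Call a column \emph{generic} if its letters are distinct and lie outside $\LL(S,3k)$. Take two blocks in the set in (d) which agree before column $n\le N_0$. Suppose their $n$th columns $(a_i)$ and $(b_i)$ are generic, with $a_i=b_i$ for $i>j+1$. We claim that these columns are equal. For each basis vector $w$,
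\[
\dist\Big(\sum_iw_i(e_{a_i}-e_{b_i}),S\Big)\le4k\la\le\frac1{2k}.
\]
For $w^{(1)}$ the vector on the left is $z=e_{a_1}-e_{b_1}+c(e_{a_{j+1}}-e_{b_{j+1}})$, and $|z|\le3$. If $a_1\ne b_1$, then $z_{a_1}\ge1$, because $c<0$ and $a_{j+1}\ne a_1$. If $a_1=b_1$ but $a_{j+1}\ne b_{j+1}$, then $|z_{a_{j+1}}|\ge1/k$. Either case contradicts genericity. The vectors $w^{(2)},\dots,w^{(j)}$ now give $a_i=b_i$ for the remaining $i$ in the same way. This proves the claim.

So, given the preceding columns, a generic column can be chosen in at most $m^{k-j-1}$ ways. By (1) and \eqref{eq:letters}, at most $400k^4N_0/m$ of the first $N_0$ columns are not generic. There are at most $2^{N_0}$ choices for their positions, and at most $m^{400k^5N_0/m}\le2^{N_0}$ for their contents. Hence the set in (d) has mass at most
\[
2(2m^{-k})^{N_0}(4m^{k-j-1})^{N_0}=2(8m^{-j-1})^{N_0}\le2(8/C)^{N_0}q^{-jN_0}.
\]
In the last step we used $q^j<m^{jk/r}\le m^{j+1-1/r}\le m^{j+1}/C$. This gives (d) for small $\ep$ and large $N_0$.
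\end{proof}

We need a form of the usual second moment argument for projections and slices (cf.~\cite[Chapters 9 and 10]{Mat}). Write $\vol(X)$ for the volume spanned by the rows of a matrix $X$. The \emph{incidence measure} of a random $r\times m$ matrix $X$ of full rank is the measure on $\R^m$ given by
\[
\sigma_X:=\E\big[\vol(X)^{-1}\,\mathcal H^{m-r}|_{\ker X}\big].
\]
Put $F_\xi(t):=(2\xi)^{-r}\,\PP(|Xt|_\infty\le\xi)$. If the singular values of $X$ lie in $[\eta,1/\eta]$, then $F_\xi(t)\,dt\to\sigma_X$ vaguely as $\xi\to0$.

\begin{lemma}\label{lem:moment}
Let $\omega,\omega'$ be independent and identically distributed points of a compact metric space. Let $X=X(\omega)$ depend continuously on $\omega$ and have singular values in $[\eta,1/\eta]$. Let $J$ be the volume spanned by the $2r$ rows of $X$ and $X'=X(\omega')$, and assume $\E J^{-1}<\infty$. Then $\sigma_X$ has a density $\rho$, with $\rho\lesssim\liminf_{\xi\to0}F_\xi$ almost everywhere. For every closed ball $B$ of radius $\delta$,
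\begin{equation}\label{eq:L2}
\int_B\rho^2\lesssim\delta^{m-2r}\,\E\big[J^{-1}\mathbf 1\{\ker X\cap\ker X'\cap B\ne\emptyset\}\big].
\end{equation}
The constants depend only on $m$ and $\eta$. If also $\E[\dist(\omega,\omega')^{-\alpha}J^{-1}]<\infty$, then
\[
\dim_H\{\omega:X(\omega)t=0\}\ge\alpha\quad\text{for almost every $t$ with }\rho(t)>0.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:two}
|\{t\in B:|Xt|_\infty\le\xi,\ |X't|_\infty\le\xi\}|\lesssim\delta^{m-2r}\xi^{2r}J^{-1}.
\end{equation}
This set is empty for small $\xi$ unless $\ker X\cap\ker X'$ meets $B$. By dominated convergence, $\limsup_{\xi\to0}\int_BF_\xi^2$ is bounded by the right side of \eqref{eq:L2}. This gives the density and \eqref{eq:L2}.

Next, disintegrate the measure $\vol(X)^{-1}\,d\mathcal H^{m-r}|_{\ker X}(t)\,d\PP(\omega)$ as $d\mu_t(\omega)\,dt$. For almost every $t$, the measure $\mu_t$ has mass $\rho(t)$ and is the weak limit of the averages of $\mu_{t'}$ over $t'\in B(t,\eta\xi)$. These averages are $\lesssim\xi^{-r}\mathbf 1\{|Xt|_\infty\le\xi\}\,\PP$. Hence $\rho\lesssim\liminf F_\xi$, and $\mu_t$ is carried by $\{\omega:X(\omega)t=0\}$. By lower semicontinuity, Fatou's lemma and \eqref{eq:two}, the integral over $B$ of the $\alpha$-energy of $\mu_t$ is at most a constant times $\E[\dist(\omega,\omega')^{-\alpha}J^{-1}]$. The last assertion follows.
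\end{proof}

We now fix the data for the construction. Let $z_1,\dots,z_r\in\NN$ be linearly independent and span a tame space $S_0$. Let $0<\alpha<\Delta_k$, and take $\ep,N,Q$ from Lemma \ref{lem:blocks}. Choose $\kappa\in(0,1/2)$ so small that the matrices whose $i$th row is within $2\kappa$ of $z_i$, for all $i$, have two properties. Their singular values are bounded away from zero, and their row spaces $S$ satisfy
\begin{equation}\label{eq:sep}
\dist(D_i(\bu)-D_i(\bu'),S)\ge\tfrac12\la^{N-2}\quad\text{for all blocks with }D_i(\bu)\ne D_i(\bu').
\end{equation}
Let $T$ be the set of $t$ such that, for each $i$, some element of $\NN\cap t^\perp$ is at distance less than $\kappa$ from $z_i$.

A pair $(u,u')$ of words of the same length $n$ is \emph{$i$-admissible} if $|v(u'a')-v(ua)-z_i|<2\kappa$ for all sequences $a,a'$. The first letters of $u$ and $u'$ then differ. Let $Y_i$ be the value of $D_i$ on an infinite concatenation of independent blocks with law $Q$, and put
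\[
R_{i,u,u'}:=v(u')-v(u)+\la^nY_i\in\NN.
\]
We regard this random vector as a matrix with one row.

\begin{lemma}\label{lem:pair}
For every $i$-admissible pair, the incidence measure of $R_{i,u,u'}$ has a density $\rho_{i,u,u'}$. For almost every $t\in T$ and every $i$, some $i$-admissible pair has $\rho_{i,u,u'}(t)>0$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be independent copies of $Y_i$, and let $R,R'$ be the corresponding vectors. Suppose that the values of $D_i$ first differ in block $b+1$. Then $|Y-Y'|\lesssim\la^{bN}$, and $\dist(Y-Y',\R R)\gtrsim\la^{bN}$ by \eqref{eq:sep}. Therefore the area spanned by $R$ and $R'$ satisfies
\[
J\gtrsim\la^n|Y-Y'|.
\]
The values of $D_i$ agree in the first $b$ blocks with probability at most $q^{-(1+\ep)bN}$. This follows from Lemma \ref{lem:blocks} (c) if $r=1$, and from (d) otherwise. Hence $\E|Y-Y'|^{-1}<\infty$. Lemma \ref{lem:moment}, for matrices with one row, gives the density. It also follows that the incidence measure $\Phi$ of $Y-Y'$ is locally finite.

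For almost every $t\in T$ we have $\Phi(B(t,\delta))\lesssim\delta^m$ as $\delta\to0$. Fix such a $t$; the constants below may depend on it. Take $v(a')-v(a)\in\NN\cap t^\perp$ at distance less than $\kappa$ from $z_i$. For large $n$ the prefixes $u,u'$ of length $n$ form an $i$-admissible pair, and $|\langle R,t\rangle|\lesssim\la^n$. So there is a constant $K$ such that, with $\delta=K\la^n$, all the hyperplanes $R^\perp$ pass within $\delta/2$ of $t$. Put $B=B(t,\delta)$ and $\rho=\rho_{i,u,u'}$. Then $\int_B\rho\gtrsim\delta^{m-1}$, while \eqref{eq:L2} gives
\[
\int_B\rho^2\lesssim\delta^{m-3}\,\E\,\frac{\mathbf 1\{(Y-Y')^\perp\cap B\ne\emptyset\}}{|Y-Y'|}\lesssim\delta^{m-3}\,\frac{\Phi(B(t,2\delta))}{\delta^{m-1}}\lesssim\delta^{m-2}.
\]
By the Cauchy--Schwarz inequality, $|B\cap\{\rho>0\}|\gtrsim\delta^m$. Thus $\bigcup_{u,u'}\{\rho_{i,u,u'}>0\}$ has positive upper density at almost every point of $T$. The density theorem completes the proof.
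\end{proof}

We next join $r$ such pairs into one $k$-tuple. For each $i$ fix an $i$-admissible pair $(u_i,u_i')$. Let $\mathbf g_i$ be the $k$-tuple with $u_i'$ in coordinate $i+1$ and $u_i$ in all other coordinates. For $L\ge1$ define a random tuple
\[
\ba=\mathbf g_1\bb_1\,\mathbf g_2\bb_2\cdots\mathbf g_r\bb_r.
\]
For $i<r$, the part $\bb_i$ consists of $L$ blocks in which the coordinates $i+2,\dots,k$ have been overwritten by copies of the first coordinate. The last part $\bb_r$ consists of infinitely many blocks. All blocks are independent with law $Q$.

Let $\tau_i$ be the number of columns before $\mathbf g_i$. The sequences $a^1$ and $a^{i+1}$ agree in these columns. Let $X_L(\ba)$ be the matrix with rows $q^{\tau_i}D_i(\ba)$. Its $i$th row is within $2\kappa$ of $z_i$, so $\ba$ is always independent. Two tuples which agree in exactly $n$ initial columns are given distance $\la^n$.

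\begin{lemma}\label{lem:chain}
Let $\ba'$ be an independent copy of $\ba$, and let $J$ be the volume spanned by the rows of $X_L(\ba)$ and $X_L(\ba')$. Then $\sup_L\E J^{-1}<\infty$. Moreover, $\E[\dist(\ba,\ba')^{-\alpha}J^{-1}]<\infty$ for every $L$.
\end{lemma}

\begin{proof}
We condition on $\ba$. Until the last paragraph, all constants are independent of $\ba$ and $L$. Let $S$ be the row space of $D(\ba)$, and let $\theta_1\ge\dots\ge\theta_r$ be the singular values of
\[
G(\ba'):=(D(\ba')-D(\ba))P_{S^\perp}.
\]
Then $J=\vol(X_L(\ba))\prod_iq^{\tau_i}\theta_i$. The rows $i,\dots,r$ of $G(\ba')$ form a matrix of norm at most $\la^{\tau_i-1}$, so $\theta_i\le\la^{\tau_i-1}$.

For integers $\nu_i\ge\tau_i-1$, let $\mathcal E_\nu$ be the event that $\la^{\nu_i+1}<\theta_i\le\la^{\nu_i}$ for all $i$. We also allow $\nu_i=\infty$, meaning $\theta_i=0$. The first assertion follows by summation from the estimate
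\begin{equation}\label{eq:main}
\PP(\mathcal E_\nu)\lesssim q^{-(1+\ep)\sum_i(\nu_i-\tau_i)}.
\end{equation}

To prove \eqref{eq:main}, put $j(\tau)=\#\{i:\nu_i>\tau\}$ and $\iota(\tau)=\#\{i:\tau_i>\tau\}$. Consider the block of $\ba'$ in columns $\tau+1,\dots,\tau+N$. Call it \emph{regular} if no $\nu_i$ lies in $[\tau-2N,\tau+2N]$. Write $j=j(\tau)$ and $\iota=\iota(\tau)$. We claim that, given the first $\tau$ columns of $\ba'$, the values of a regular block that are compatible with $\mathcal E_\nu$ have $Q$-mass at most $q^{-(1+\ep)(j-\iota)N}$.

We may assume $j>\iota$. Fix one continuation $\ba^\circ\in\mathcal E_\nu$ of the given columns, and put $G=G(\ba^\circ)$. Let $W\subseteq\R^r$ be spanned by the left singular vectors of $G$ for the $j$ smallest singular values. Let $V\subseteq\R^m$ be spanned by the right singular vectors for the $r-j$ largest.

For any continuation $\ba'\in\mathcal E_\nu$ write $G(\ba')=G+A$. Then $\|A\|\le\zeta:=\la^{\tau-1}$. For both $G$ and $G+A$, the $j$ smallest singular values are at most $\gamma:=\la^{\tau+2N}$, and the others are at least $\beta:=\la^{\tau-2N}$. Let $w\in W$ be a unit vector. Since $|w^T(G+A)|\le\gamma+\zeta$, we can write $w=w'+h$ with
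\[
|w'|\le1,\qquad|w'^T(G+A)|\le\gamma,\qquad|h|\le(\gamma+\zeta)/\beta.
\]
Now $w^TA=w'^T(G+A)-w'^TG+h^TA$, and $\dist(w'^TG,V)\le\gamma$. Since $N\ge3$, we obtain
\[
\dist(w^TA,V)\le2\gamma+\zeta(\gamma+\zeta)/\beta\le\la^{\tau+N}.
\]

Let $\bu$ and $\bu^\circ$ be the blocks of $\ba'$ and $\ba^\circ$ in the present position, before overwriting. Overwriting does not affect the first $r-\iota$ rows of $D$. Choose a subspace $W'\subseteq W$ of dimension $j-\iota$ on which the last $\iota$ coordinates vanish. The columns after the block contribute at most $3\sqrt k\,\la^{\tau+N}$ to $w^TA$, and therefore
\[
\dist\big(w^T(D(\bu)-D(\bu^\circ)),S+V\big)\le\la^{N-1}|w|\qquad(w\in W').
\]
If $j-\iota<r$, the claim follows from Lemma \ref{lem:blocks} (d). If $j-\iota=r$, then $W'=\R^r$ and $V=0$. In this case \eqref{eq:sep} forces $D(\bu)=D(\bu^\circ)$, and the claim follows from Lemma \ref{lem:blocks} (c).

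Only boundedly many columns lie outside regular blocks. On a regular block the functions $j$ and $\iota$ are constant, and $\sum_{\tau\ge0}(j(\tau)-\iota(\tau))\ge\sum_i(\nu_i-\tau_i)$. Multiplying the bounds for successive regular blocks proves \eqref{eq:main}.

Finally, fix $L$, and let $n$ be the last column of a block of $\bb_r$. Let $\mathcal A_n$ be the event that $\ba'$ and $\ba$ have the same first $n$ columns. By Lemma \ref{lem:blocks} (a), $\PP(\mathcal A_n)\lesssim q^{-(r+\alpha+\ep)n}$. On $\mathcal A_n$ we have $\nu_i\ge n-1$ for all $i$. The claim, applied to the later blocks, gives
\[
\PP(\mathcal E_\nu\mid\mathcal A_n)\lesssim q^{-(1+\ep)\sum_i(\nu_i-n)}.
\]
Hence $\E[J^{-1}\mathbf 1_{\mathcal A_n}]\lesssim q^{-(\alpha+\ep)n}$. As $\dist(\ba,\ba')^{-\alpha}\lesssim1+\sum_nq^{\alpha n}\mathbf 1_{\mathcal A_n}$, the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:lower}
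Let $0<\alpha<\Delta_k$. For almost every $t\in\OO$ there is a set of independent $k$-tuples $\ba$ with $D(\ba)t=0$ which has Hausdorff dimension at least $\alpha$. Uniformly over this set, at most $n/10+O(1)$ of the first $n$ columns are constant, and the first column is not constant.
\end{lemma}

\begin{proof}
First we prove the conclusion for almost every $t\in T$. Fix admissible pairs as above. By Lemmas \ref{lem:moment} and \ref{lem:chain}, the incidence measure of $X_L$ has a density $\rho_L$, and the conclusion holds almost everywhere on $\bigcup_L\{\rho_L>0\}$.

Up to an error $\lesssim\la^{LN}$, the $i$th row of $X_L$ depends only on $\bb_i$. So as $L\to\infty$, the matrix $X_L$ converges in law to a matrix $X_\infty$ whose rows are \emph{independent} copies of the vectors $R_{i,u_i,u_i'}$. The incidence measures then converge vaguely. Since the $\rho_L$ are bounded in $L^2$ on every ball, they converge on every bounded measurable set.

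The function $F_\xi$ of $X_\infty$ is the product of the corresponding functions of its rows. So Lemma \ref{lem:moment} and Fatou's lemma give
\[
d\sigma_{X_\infty}(t)\gtrsim\prod_{i=1}^r\rho_{i,u_i,u_i'}(t)\,dt.
\]
A bounded set on which every $\rho_L$ vanishes is $\sigma_{X_\infty}$-null. Hence almost every $t$ at which this product is positive lies in $\bigcup_L\{\rho_L>0\}$. There are countably many choices of admissible pairs, and by Lemma \ref{lem:pair} they account for almost all of $T$.

Now let $(z_1,\dots,z_r)$ vary over all linearly independent tuples in $\NN$ with tame span. Each has its own $\kappa$, and by Lindel\"of's theorem countably many of the $\kappa$-neighbourhoods cover all such tuples. In view of Lemma \ref{lem:tame} (ii), the conclusion therefore holds for almost every $t$ such that $\NN\cap t^\perp$ contains $r$ linearly independent vectors. This proves the lemma for $k=2$.

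Let $k\ge3$. Then $q<m^{3/2}$, so $\Delta_2=2s-1>1/3$. Apply the case $k=2$ with $\alpha=1/4$. For almost every $t\in\OO$ we get a set of pairs, of dimension at least $1/4$, whose differences lie in $\NN\cap t^\perp$. Suppose $\NN\cap t^\perp$ spanned a space of dimension less than $r$. By Lemma \ref{lem:tame} (i) and the bound on constant columns, these pairs would have $\lesssim m^{n/20}m^{n/10}$ prefixes of length $n$. Their dimension would then be at most $3/20$, a contradiction.
\end{proof}

It remains to pass from sequences to real numbers.

\begin{lemma}\label{lem:transfer}
For almost every $t$ the following holds. If $\Omega$ is a set of $k$-tuples with $D(\ba)t=0$, then $\dim_H\{\pi_t(a^1):\ba\in\Omega\}\ge\dim_H\Omega$. Also $\dim_HE_t=s$.
\end{lemma}

\begin{proof}
We use a theorem of Shmerkin \cite[Theorem 1.11 and Lemma 1.7]{Shm}. Suppose that, for some $K$ and infinitely many $n$, the $m^n$ numbers $\pi_t(u)$ with $u$ of length $n$ are distinct and $\la^{Kn}$-separated. The theorem states that the image under $\pi_t$ of the uniform Bernoulli measure then gives mass $\lesssim\delta^{s-\gamma}$ to intervals of length $\delta$, for every $\gamma>0$.

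By \eqref{eq:slab} and the Borel--Cantelli lemma, the hypothesis holds with $K=4$ for almost every $t$, because $\sum m^{2n}\la^{3n}<\infty$. For such $t$ we get $\dim_HE_t=s$. Moreover, the expansions of the points in an interval of length $\la^n$ have only $e^{o(n)}$ prefixes of length $n$. So the elements of $\Omega$ lying over this interval are covered by $e^{o(n)}$ sets of diameter $\la^n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
If $q\ge q_k$, then $q\ge10^7m$. So Theorem \ref{th:1} (ii) follows from Lemmas \ref{lem:circuit} (i), \ref{lem:upper} and \ref{lem:critical}.

Let $q<q_k$. Apply Lemma \ref{lem:pair} with $k=2$ and with $z_1$ from Lemma \ref{lem:tame} (iii). It gives a non-zero absolutely continuous measure carried by $\OO$, so $|\OO|>0$. By Lemmas \ref{lem:upper}, \ref{lem:lower} and \ref{lem:transfer},
\[
\dim_H\V_t^{(k)}=\Delta_k>0\quad\text{for almost every }t\in\OO.
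\]
The symmetric difference of $\V_t^{(k)}$ and $\U_t^{(k)}$ is contained in
\[
\V_t^{(k+1)}\cup\bigcup_{\ell=3}^{k+1}Z_t^{(\ell)}.
\]
It suffices to show that each of these sets has dimension less than $\Delta_k$ for almost every $t$.

If $q\ge q_{k+1}$, then $\V_t^{(k+1)}$ is empty by Lemmas \ref{lem:upper} and \ref{lem:critical}. Otherwise $q<q_k'$ by \eqref{eq:order}, and
\[
\dim_H\V_t^{(k+1)}\le(k+1)s-k<ks-(k-1)=\Delta_k.
\]
If $q\ge10^7m$, then the sets $Z_t^{(\ell)}$ are empty by Lemma \ref{lem:circuit} (i). Otherwise, since $C$ is large, $m^k/q^{k-1}>m^{3/4}>q^{1/2}$. This gives $q<q_k'$ and $\Delta_k>1/2$, while $\dim_HZ_t^{(\ell)}<1/2$ for $\ell\le k+1$ by Lemma \ref{lem:circuit} (ii).
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:th3}

\begin{proof}[Proof of Theorem \ref{th:3}]
(i) Let $t\ne0$. The points $v(a)$ corresponding to the expansions of one number lie in an affine hyperplane of $\R^m$. So any $m+1$ of these expansions include a circuit. Now apply Lemma \ref{lem:circuit} (i).

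(ii) By Lemma \ref{lem:circuit} (i), for almost every $t$ all tuples of distinct expansions of a number are independent. By Lemmas \ref{lem:upper} and \ref{lem:critical}, no number then has $k$ or more expansions if $q\ge q_k$. Since $q_k\to m$, this also excludes infinite multiplicities.

If $q<q_k$, then $C^{2(k-1)}\le(q/m)^{k-1}<m$. So $m\ge C^k$, and Theorem \ref{th:2} applies. Finally, for almost every $t\in\OO$ we have $\dim_HE_t=s$ by Lemma \ref{lem:transfer}, whereas $E_t\setminus\U_t^{(1)}=\V_t^{(2)}$ has dimension at most $2s-1<s$. Hence $\dim_H\U_t^{(1)}=s$.
\end{proof}

\section{Examples and final remarks}\label{sec:ex}

For the digits $\{0,1,3\}$ in base $3$, every finite multiplicity occurs on a set of one and the same dimension \cite{DJKL}. The first example shows how different the typical picture is.

\begin{example}
Let $m$ be large and $q=m^{10/7}$, so that $s=0.7$. Then $q_4<q<q_3'$. For almost every $t\in\OO$,
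\[
\dim_H\U_t^{(1)}=0.7,\qquad\dim_H\U_t^{(2)}=0.4,\qquad\dim_H\U_t^{(3)}=0.1,
\]
and no number has four or more expansions.
\end{example}

\begin{example}
Let $m\ge C^2$. In base $q=m^2-m+1$ almost every digit set satisfies the strong separation condition, although $s>1/2$. In the neighbouring base $q=m^2-m$ this condition fails on a set of positive measure. There the equation $H_2(p_2)=\log q$ gives $p_2\sim e/m^2$ as $m\to\infty$. Hence for almost every $t\in\OO$,
\[
\dim_H\U_t^{(2)}\sim\frac e{2m^2},\qquad\text{whereas}\quad2s-1\sim\frac1{2m\log m}.
\]
So the bound $2s-1$ of \cite{SX}, which is attained for $m<q\le q_2'$, is not attained in this base.
\end{example}

Our lower bound uses more than $2(k-1)$ free digits, so a different method is needed when $k$ is large compared with $m$.

\emph{Question 1}. Do Theorems \ref{th:1} and \ref{th:2} hold for all $m\ge3$ and $k\ge2$? For the digits $\{0,1,t\}$ the first two critical bases would be $q_2=7$ and $q_3=5$.

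The second case in Theorem \ref{th:2} is caused by the constant columns, whose contributions cancel because all maps have the same contraction ratio.

\emph{Question 2}. For incommensurable contraction ratios, is the typical dimension on the overlapping parameters equal to $ks-(k-1)$ throughout the range $1-1/k<s<1$?

\end{document}
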